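\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\title{{\bf A short construction of the cohomology theory of
grading-restricted vertex algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem on which Huang's cohomology theory of
grading-restricted vertex algebras is based. One lemma on Laurent expansions
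shows that composing a cochain with vertex operators is functorial in
surjections of finite pointed sets. The Hochschild-type and Harrison-type
complexes then come from two elementary identities on words. The same lemma
shows that a cochain composable with three vertex operators is composable with
any number of them. Hence $H^n_m(V,W)=H^n_\infty(V,W)$ for $m\ge 3$, and in
particular $H^n_\infty(V,W)$ is the inverse limit of the $H^n_m(V,W)$.
\end{abstract}

\section{Introduction}

Vertex algebras behave in many ways like commutative associative algebras, and
in \cite{H1} Huang constructed for them a counterpart of Harrison cohomology
\cite{Ha}. In low degrees it describes derivations, square-zero extensions and
first order deformations \cite{H2}. For a grading-restricted vertex algebra $V$
and a $V$-module $W$, the cochains take rational functions as values. Composing
a cochain with a vertex operator requires summing a series, so one works with
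the spaces $\hC^n_m$ of $n$-cochains composable with $m$ vertex operators. The
main theorem of \cite{H1} (Proposition 4.1, Theorem 4.2 and Proposition 4.4
there) has three parts.
\begin{enumerate}
\item[(a)] The coboundary operator $\delta$ maps $\hC^n_m$ to $\hC^{n+1}_{m-1}$,
and $\delta^2=0$.
\item[(b)] It preserves the subspaces $C^n_m$ of cochains vanishing on shuffles.
Both (a) and (b) extend to an additional space $\hC^2_{1/2}$.
\item[(c)] The resulting cohomologies $H^n_m(V,W)$ form an inverse system. Its
limit is the cohomology $H^n_\infty(V,W)$ of the cochains composable with any
number of vertex operators.
\end{enumerate}

In \cite{H1}, part (a) is proved by expanding $\delta^2$ into fourteen terms and
cancelling them in seven pairs. This uses a sewing identity for correlation
functions and interchanges of iterated sums. Part (b) is a further case
analysis. Qi \cite{Q1} extended (a) to meromorphic open-string vertex algebras
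by analytic continuation. Johnson and Qi \cite{JQ} extended the theory to vertex
superalgebras, with a term by term analysis of the shuffle sums. The algebraic
theories of \cite{Li} and \cite{BDHK} use other complexes.

In the present paper we index all composites of a cochain $\Phi$ with vertex
operators by surjections $f$ of finite pointed sets, and denote them by
$f^*\Phi$. Our main observation (Lemma \ref{key}) is that each composite is
characterized, in terms of the preceding one alone, by a Laurent expansion in
one variable. It follows that $g^*f^*\Phi=(fg)^*\Phi$. Neither the sewing
identity nor any interchange of convergent sums is needed. Parts (a) and (b)
then reduce to two classical identities for the Hochschild boundary, whose short
proofs we include.

For (c), \cite{H1} refers to the definitions. An argument is needed, since
cohomology need not commute with inverse limits. We deduce from Lemma \ref{key}
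and the pigeonhole principle that $\hC^n_3=\hC^n_\infty$, so that the inverse
system is eventually constant. This appears to be new. The closest results we
know are that $H^1_m(V,W)$ is independent of $m$ \cite{H2}, and that
$H^2_{1/2}(V,V)\simeq H^2_\infty(V,V)$ for freely generated $V$ \cite{KQ}.

Several ideas are borrowed. That Hochschild and Harrison complexes need only a
functor on finite pointed sets is due to Loday \cite{Lo}; see \cite[\S1.2]{A}
for an operadic version. The Leibniz rule for shuffles goes back to Eilenberg
and Mac Lane \cite{EM}. Replacing convergence by formal expansion and clearing
denominators are methods of \cite{FHL}. The rescaling in Lemma \ref{formal} is
used for correlation functions in \cite[Proposition 2.8]{H1}.

One point about the statement must be made explicit. The printed definition of
composability in \cite{H1} lists the composites in which the vertex operators
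are all inside $\Phi$ or all outside it. The proofs there also use mixed
composites, through \cite[Proposition 3.10(1)]{H1}. We include these in the
definition, as Qi does (\cite{Q1}, \cite[Definition 2.17]{Q2}). The two
formulations are described in \cite{Q1} as equivalent, but if mixed composites
are really omitted, then (a) and (b) are false (Example \ref{counter}). Our
definition requires exactly what the proofs in \cite{H1} use (Remark
\ref{compare}).

Section 2 contains the facts about vertex operators that we need. In Section 3
we study composites and prove their functoriality. Parts (a), (b) and (c) are
proved in Section 4, as Theorems \ref{main}, \ref{half} and \ref{limit}.

\section{Vertex operators and Laurent expansions}

Let $V$ be a grading-restricted vertex algebra over $\C$ and $W$ a
grading-restricted generalized $V$-module \cite[Definitions 2.1 and 2.2]{H1}.
Thus $W=\coprod_{q\in\C}W_{(q)}$ is graded by finite-dimensional generalized
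eigenspaces of $L(0)$, and the real parts of the weights are bounded below. We
write $W'$ for the graded dual, $\overline W=\prod_qW_{(q)}=(W')^*$ for the
completion, and $P_q$ for the projection to $W_{(q)}$. On both $V$ and $W$ we
have $[L(0),L(-1)]=L(-1)$ and
\begin{equation}\label{cov}
\begin{gathered}
\frac{d}{dx}Y(u,x)=Y(L(-1)u,x)=[L(-1),Y(u,x)],\\
t^{L(0)}Y(u,x)t^{-L(0)}=Y(t^{L(0)}u,tx).
\end{gathered}
\end{equation}

Besides the axioms, we use only the rationality and commutativity of products
\cite[Proposition 3.5.1]{FHL}: the series
\[
\langle w',Y_W(v_1,z_1)\cdots Y_W(v_k,z_k)w\rangle
\]
converges absolutely for $|z_1|>\cdots>|z_k|>0$ to a rational function, which
has poles only along $z_i=0$ and $z_i=z_j$ and is symmetric in the pairs
$(v_i,z_i)$. This function is therefore defined for a family
$v_J=(v_a)_{a\in J}$ indexed by any finite set $J$. We denote it by
$\langle w',E_W(v_J;z)w\rangle$. For $J$ empty, $E_W$ is the identity.

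Put $J_+=J\sqcup\{\infty\}$. An {\it argument} on $J$ is a family
$v=(v_c)_{c\in J_+}$ with $v_c\in V$ for $c\in J$ and $v_\infty\in W'$. Let
$a\in J$ and $b\in J_+\setminus\{a\}$. The expansion of a rational function
{\it in $z_a$ at $b$} is its Laurent expansion, with the other variables fixed,
in
\[
\tau=z_a-z_b\quad(b\ne\infty),\qquad \tau=1/z_a\quad(b=\infty).
\]
For $k\in\Z$, let $v^{ab}_k$ be the argument on $J\setminus\{a\}$ obtained by
deleting $v_a$ and replacing $v_b$ by the coefficient of $\tau^k$ in
\[
Y_V(v_a,\tau)v_b\quad(b\ne\infty),\qquad
v_\infty\circ Y_W(v_a,\tau^{-1})\quad(b=\infty).
\]
This coefficient vanishes for $k$ sufficiently negative.

\begin{rema}\label{commute}
Let $F$ be a field. Suppose that the denominator of $G\in F(\lambda,s)$ is a
monomial times a polynomial with nonzero constant term. Then
$G\in F[[\lambda,s]][(\lambda s)^{-1}]$. So expanding $G$ first in $\lambda$ and
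then in $s$, or in the opposite order, gives the same double series.
\end{rema}

\begin{lemma}\label{ope}
Fix $w\in W$ and put $\mathcal E(v)=\langle v_\infty,E_W(v_J;z)w\rangle$. The
expansion of $\mathcal E(v)$ in $z_a$ at $b$ is
$\sum_k\mathcal E(v^{ab}_k)\tau^k$.
\end{lemma}

\begin{proof}
For $b=\infty$, order the product so that $Y_W(v_a,z_a)$ comes first. Let
$b\neq\infty$. If $J=\{a,b\}$, the assertion is the duality axiom. Otherwise
choose a third element $c\in J$ and expand both sides in $z_c$ at $\infty$. By
the first case and Remark \ref{commute}, applied to the parameters $1/z_c$ and
$\tau$, this reduces the assertion to the one for $J\setminus\{c\}$.
\end{proof}

\section{Cochains and their composites with vertex operators}

Let $R_J$ be the ring of rational functions of the $z_a$, $a\in J$, with poles
only along the diagonals $z_a=z_b$. We write a multilinear map $\Phi$ from
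arguments on $I$ to $R_I$ as $\Phi(v)=\langle v_\infty,\Phi(v_I;z)\rangle$,
where $\Phi(v_I;z)\in\overline W$.

\begin{defn}
A {\it cochain} on a nonempty finite set $I$ is such a multilinear map with the
$L(-1)$-derivative and $L(0)$-conjugation properties:
\begin{equation}\label{cochain}
\begin{gathered}
\frac{\partial}{\partial z_i}\Phi(v_I;z)=\Phi(\dots,L(-1)v_i,\dots;z),\qquad
\sum_{i\in I}\frac{\partial}{\partial z_i}\Phi(v_I;z)=L(-1)\Phi(v_I;z),\\
t^{L(0)}\Phi(v_I;z)=\Phi(t^{L(0)}v_I;tz).
\end{gathered}
\end{equation}
\end{defn}

If the entries of $v$ are homogeneous, then $\Phi(v)$ is homogeneous of degree
\begin{equation}\label{degree}
\deg\Phi(v)=\wt v_\infty-\sum_{i\in I}\wt v_i.
\end{equation}
Indeed, by (\ref{cochain}) its value at $tz$ is this power of $t$ times a
polynomial in $\log t$, and rationality in $t$ forces the polynomial to be
constant.

By a {\it surjection} we always mean a surjective map $f:J_+\to I_+$ with
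$f(\infty)=\infty$. Its {\it excess} is $|J|-|I|$. Put $J_i=J\cap f^{-1}(i)$ for
$i\in I_+$. For a cochain $\Phi$ on $I$ and an argument $v$ on $J$, consider the
series
\begin{equation}\label{series}
\Phi^f(v)=\sum_{q\in\C,\;r\in\Z^I}\Big\langle v_\infty,\,
E_W(v_{J_\infty};z)\,P_q\,
\Phi\big((P_{r_i}E_V(v_{J_i};z-\zeta_i)\one)_{i\in I};\zeta\big)\Big\rangle .
\end{equation}
Let $D_f$ be the set of points $(z,\zeta)$ such that the $z_a$ are distinct and
\[
|z_a-\zeta_i|+|z_b-\zeta_j|<|\zeta_i-\zeta_j|,\qquad
|z_a-\zeta_i|+|\zeta_i|<|z_c|.
\]
Here $i\in I$, $a\in J_i$, $j\in I\setminus\{i\}$, $b\in J_j$ and
$c\in J_\infty$.

\begin{defn}\label{composable}
The {\it composite} $f^*\Phi$ exists if, for every $v$, the series
(\ref{series}) converges absolutely on $D_f$ to an element $(f^*\Phi)(v)$ of
$R_J$. For $m\in\Z_+$, the cochain $\Phi$ is {\it composable with $m$ vertex
operators} if $f^*\Phi$ exists for all $f$ of excess at most $m$, and there is a
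function $N:V\times V\to\Z_+$ such that, for these $f$, the pole of
$(f^*\Phi)(v)$ along $z_a=z_b$ has order at most $N(v_a,v_b)$.
\end{defn}

We first remove the analysis from this definition. Substitute
\begin{equation}\label{subst}
z_a=\zeta_i+\lambda x_a\quad(a\in J_i,\ i\in I),\qquad
z_c=x_c/\lambda\quad(c\in J_\infty).
\end{equation}
Expansion in $\lambda$ gives an injective ring homomorphism
$\iota_f:R_J\to\C(x,\zeta)((\lambda))$. For homogeneous $v$, the term $(q,r)$ of
(\ref{series}) becomes a rational function of $(x,\zeta)$ times an integral
power of $\lambda$. The exponent is $q+\sum r_i$ plus a constant. Since weights
are bounded below, $\Phi^f(v)$ also becomes an element of
$\C(x,\zeta)((\lambda))$.

\begin{lemma}\label{formal}
A multilinear map $G$ from arguments on $J$ to $R_J$ is the composite $f^*\Phi$
if and only if $\iota_fG(v)=\Phi^f(v)$ for all $v$.
\end{lemma}

\begin{proof}
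We may take $v$ homogeneous. Use in (\ref{subst}) a separate parameter
$\lambda_i$ for each $J_i$, $i\in I_+$. Distinct nonzero terms of
(\ref{series}) then carry distinct monomials in the $\lambda_i$. A point of
$D_f$ stays in $D_f$ under this rescaling when $0<|\lambda_i|<1+\epsilon$, for
some $\epsilon>0$ depending on the point. Thus $G(v)$ is holomorphic on this
product of punctured disks. By the existence and uniqueness of Laurent series,
(\ref{series}) converges absolutely to $G(v)$ on $D_f$ if and only if it is the
Laurent series of $G(v)$ in the $\lambda_i$. Setting all $\lambda_i$ equal to
$\lambda$ loses nothing, because the exponent of $\lambda_i$ can be read off
from the degree in the variables $x_a$, $a\in J_i$.
\end{proof}

The next lemma is the main step. Note that the condition in it involves only
$\Psi$, and not the way in which $\Psi$ was obtained from $\Phi$.

\begin{lemma}\label{key}
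Let $h:K_+\to I_+$ be a surjection with $h(a)=h(b)$, where $a\in K$ and
$b\in K_+\setminus\{a\}$. Let $f$ be the restriction of $h$ to
$K_+\setminus\{a\}$, and suppose that $\Psi=f^*\Phi$ exists. Then a multilinear
map $G$ from arguments on $K$ to $R_K$ is the composite $h^*\Phi$ if and only
if, for all $v$, the expansion of $G(v)$ in $z_a$ at $b$ is
\begin{equation}\label{one-step}
\sum_k\Psi(v^{ab}_k)\,\tau^k .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sum_kG_k\tau^k$ be the expansion of $G(v)$. Make the substitution
(\ref{subst}) for $h$. Put $x_a=x_b+s$ if $b\ne\infty$, and $x_a=1/s$ if
$b=\infty$. Then $\tau=\lambda^{\pm1}s$. Over the field of rational functions in
the remaining variables, every difference $z_c-z_d$ becomes a Laurent monomial
in $\lambda,s$ times a polynomial with nonzero constant term. By Remark
\ref{commute}, expanding the coefficients of $\iota_hG(v)$ in $s$ gives
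\[
\sum_k(\iota_fG_k)\,\tau^k .
\]
In each term of $\Phi^h(v)$, the variable $z_a$ occurs in just one factor $E_V$
or $E_W$. By Lemma \ref{ope} applied to that factor, expanding the coefficients
of $\Phi^h(v)$ in $s$ gives
\[
\sum_k\Phi^f(v^{ab}_k)\,\tau^k=\sum_k\big(\iota_f\Psi(v^{ab}_k)\big)\,\tau^k .
\]
Expansion in $s$ and $\iota_f$ are injective. Hence $\iota_hG(v)=\Phi^h(v)$ if
and only if $G_k=\Psi(v^{ab}_k)$ for all $k$. Now apply Lemma \ref{formal}.
\end{proof}

\begin{prop}\label{functor}
Let $g:K_+\to J_+$ and $f:J_+\to I_+$ be surjections, and suppose that
$\Psi=f^*\Phi$ exists. Then $\Psi$ is a cochain. If either of $g^*\Psi$ and
$(fg)^*\Phi$ exists, then both exist and they are equal.
\end{prop}

\begin{proof}
We begin with two observations. First, for a bijection, (\ref{series}) is the
Taylor series of the cochain at $\zeta$, by (\ref{cochain}) and the formula
$E_V(u;x)\one=e^{xL(-1)}u$. So the composite exists and merely relabels the
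cochain. Second, in the setting of Lemma \ref{key}, the existence of $h^*\Phi$
implies that of the composite for the restriction of $h$. To see this, put
$v_a=\one$. The two series then coincide, and their sum does not depend on
$z_a$.

We show that composites are cochains by induction on the excess. By the two
observations and Lemma \ref{key}, it suffices to check that (\ref{one-step})
satisfies (\ref{cochain}) whenever $\Psi$ does. But (\ref{one-step}) is
$\Psi(\dots,Y_V(v_a,z_a-z_b)v_b,\dots;z)$ or $Y_W(v_a,z_a)\Psi(\dots;z)$, paired
with $v_\infty$. So this follows from (\ref{cov}).

For the last assertion we use induction on the excess of $g$. The first
observation settles excess zero. Otherwise choose $a\in K$ and $b\ne a$ with
$g(a)=g(b)$, and let $g'$ be the restriction of $g$ to $K_+\setminus\{a\}$. If
either composite exists, then by the second observation and induction
$g'^*\Psi$ and $(fg')^*\Phi$ exist and are equal. Lemma \ref{key} characterizes
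$g^*\Psi$ and $(fg)^*\Phi$ by one and the same condition in terms of this common
cochain.
\end{proof}

\begin{rema}\label{compare}
Condition 1 of \cite[Definition 3.5]{H1} concerns the surjections with
$J_\infty$ empty. Condition 2 concerns those for which each $J_i$, $i\in I$, is
a single point $a$. There $\zeta_i$ is set equal to $z_a$, which makes no
difference because the sum over $r_i$ is a Taylor expansion. Every surjection is
the composition of one of each kind. So, by Proposition \ref{functor},
Definition \ref{composable} holds precisely when Conditions 1 and 2 hold
together with the conclusion of \cite[Proposition 3.10(1)]{H1}. That conclusion
says that the composites with $p\le m$ vertex operators exist and satisfy the
two conditions for up to $m-p$ further operators. For $m=1$ it adds nothing.
\end{rema}

\section{The complexes and their cohomologies}

For $n\in\Z_+$, let $\hC^n_0$ be the space of cochains on $\{1,\dots,n\}$. For
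$m\in\Z_+$, let $\hC^n_m$ be the subspace of those composable with $m$ vertex
operators. Put $\hC^0_m=W$ and $\hC^n_\infty=\bigcap_m\hC^n_m$.

We write a surjection $J_+\to\{1,\dots,n\}_+$ as a {\it word}
$A_0[A_1|\cdots|A_n]$ of length $n$. Its {\it letters} are $A_i=J_i$, and its
{\it coefficient} $A_0=J_\infty$ is omitted when empty. Denote unions by
juxtaposition. The Hochschild boundary $\partial=\sum_{i=0}^n(-1)^i\partial_i$
is given by
\begin{align*}
\partial\big(A_0[A_1|\cdots|A_n]\big)={}&A_0A_1[A_2|\cdots|A_n]
+\sum_{i=1}^{n-1}(-1)^iA_0[A_1|\cdots|A_iA_{i+1}|\cdots|A_n]\\
&+(-1)^nA_0A_n[A_1|\cdots|A_{n-1}].
\end{align*}
It vanishes on words of length one. For words $\alpha$ and $\beta$ on disjoint
sets, the {\it shuffle product} $\alpha\sh\beta$ is the signed sum of all words
obtained by interleaving their letters, keeping the order within each word, and
taking the union of their coefficients. The sign has a factor $-1$ for each pair
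in which a letter of $\beta$ precedes a letter of $\alpha$.

We extend the notation $\gamma^*\Phi$ linearly to combinations $\gamma$ of
words. The coboundary operator of \cite{H1} is zero on $\hC^0_m$, and for
$m,n\in\Z_+$ it is
\[
\delta\Phi=\big(\partial[1|\cdots|n+1]\big)^*\Phi,\qquad\Phi\in\hC^n_m .
\]
Indeed, the first and last terms apply $Y_W(v_1,z_1)$ and
$Y_W(v_{n+1},z_{n+1})$ to $\Phi$, and the others insert
$Y_V(v_i,z_i-z_{i+1})v_{i+1}$ into it. The subspace $C^n_m\subset\hC^n_m$ is
defined by
\begin{equation}\label{harrison}
\big([1|\cdots|p]\sh[p+1|\cdots|n]\big)^*\Phi=0\qquad(0<p<n).
\end{equation}

\begin{lemma}\label{words}
We have $\partial^2=0$. For words $\alpha,\beta$ of positive lengths $p,p'$ on
disjoint sets,
\[
\partial(\alpha\sh\beta)=\partial\alpha\sh\beta+(-1)^p\alpha\sh\partial\beta .
\]
\end{lemma}

\begin{proof}
Place $A_0,\dots,A_n$ on a circle, so that $\partial_i$ closes the gap after
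$A_i$. Closing two gaps $i<j$ in the two possible orders gives the same word,
with signs $(-1)^{i+j}$ and $(-1)^{i+j-1}$. Hence $\partial^2=0$.

In $\partial(\alpha\sh\beta)$, the terms that merge a letter of $\alpha$ with a
letter of $\beta$ cancel in pairs, since interchanging these two letters changes
only the sign. Consider the terms that merge two letters of $\alpha$, or move a
letter of $\alpha$ into the coefficient. They correspond bijectively to the
terms of $\partial_j\alpha\sh\beta$ for $0\le j\le p$. If $k$ letters of $\beta$
precede the letters involved, then the operator applied is $\partial_{j+k}$, and
it changes the sign of the interleaving by $(-1)^k$. So these terms add up to
$\partial\alpha\sh\beta$. Since $\alpha\sh\beta=(-1)^{pp'}\beta\sh\alpha$, the
remaining terms add up to
$(-1)^{pp'}\partial\beta\sh\alpha=(-1)^p\alpha\sh\partial\beta$.
\end{proof}

\begin{thm}\label{main}
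For $n\in\N$ and $m\in\Z_+$, we have $\delta\hC^n_m\subset\hC^{n+1}_{m-1}$ and
$\delta C^n_m\subset C^{n+1}_{m-1}$. If $m\ge2$, then $\delta^2=0$ on $\hC^n_m$.
\end{thm}

\begin{proof}
We may assume $n\ge1$. Let $\Phi\in\hC^n_m$. By Proposition \ref{functor},
$\delta\Phi$ is a cochain, and
\[
\gamma^*(\delta\Phi)=(\partial\gamma)^*\Phi
\]
for every word $\gamma$ of length $n+1$ and excess at most $m-1$. So
$\delta\Phi\in\hC^{n+1}_{m-1}$, with the same bound $N$. For $m\ge2$ we also get
$\delta^2\Phi=(\partial^2[1|\cdots|n+2])^*\Phi=0$.

Now let $\Phi\in C^n_m$. Put $\alpha=[1|\cdots|p]$ and $\beta=[p+1|\cdots|n+1]$,
where $1\le p\le n$. Then
\[
(\alpha\sh\beta)^*(\delta\Phi)
=\big(\partial\alpha\sh\beta+(-1)^p\alpha\sh\partial\beta\big)^*\Phi .
\]
Since $\partial$ kills words of length one, the right-hand side is a combination
of terms $(\alpha'\sh\beta')^*\Phi$ in which $\alpha'$ and $\beta'$ both have
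positive length. By Proposition \ref{functor}, such a term is obtained by
applying $g^*$ to one of the expressions (\ref{harrison}), where $g$ is the
concatenation of $\alpha'$ and $\beta'$. So it vanishes.
\end{proof}

We turn to $\hC^2_{1/2}$. For $\Phi\in\hC^2_0$, consider the series
\begin{equation}\label{half-series}
\begin{split}
\sum_{r\in\C}\Big\langle v_\infty,\;
&e^{\zeta L(-1)}Y_W(v_1,z_1-\zeta)P_r\Phi(v_2,v_3;z_2-\zeta,z_3-\zeta)\\
&+\Phi\big(v_1,P_rE_V(v_2,v_3;z_2-\zeta,z_3-\zeta)\one;z_1,\zeta\big)\Big\rangle
\end{split}
\end{equation}
in the region where $z_2\ne z_3$ and $0<|z_a-\zeta|<|z_1-\zeta|$ for $a=2,3$. If
it converges absolutely to an element of $R_{\{1,2,3\}}$ for every $v$, denote
the sum by $T_\Phi(1,2,3)$. Define $T_\Phi(i,j,k)$ by permuting the pairs
$(v_a,z_a)$, and put $\Phi^{\rm op}=[2|1]^*\Phi$. The two series used in
\cite{H1} are those for $T_\Phi(1,2,3)$ and $T_{\Phi^{\rm op}}(3,2,1)$. (We have
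corrected evident misprints in the region and in the list of variables.) The
space $\hC^2_{1/2}$ consists of the $\Phi$ for which both sums exist, and
\[
\delta_{1/2}\Phi=T_\Phi(1,2,3)-T_{\Phi^{\rm op}}(3,2,1).
\]
The subspace $C^2_{1/2}$ is defined by (\ref{harrison}), that is, by
$\Phi=\Phi^{\rm op}$.

\begin{thm}\label{half}
The operator $\delta_{1/2}$ maps $\hC^2_{1/2}$ to $\hC^3_0$ and $C^2_{1/2}$ to
$C^3_0$. Moreover $\hC^2_1\subset\hC^2_{1/2}$, and $\delta_{1/2}=\delta$ on
$\hC^2_1$. In particular $\delta_{1/2}\delta=0$ on $\hC^1_2$.
\end{thm}

\begin{proof}
As in Lemma \ref{formal}, the series (\ref{half-series}) is the Laurent
expansion of its sum under $z_a=\zeta+\lambda x_a$, $a=2,3$. Each term satisfies
(\ref{cochain}), with $\zeta$ translated and dilated along with the $z_a$. So
the sum, which does not involve $\zeta$, is a cochain.

If $\Phi=\Phi^{\rm op}$, then $T_\Phi(i,j,k)$ is symmetric in $j$ and $k$. Call
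it $T_i$, so that $[i|j|k]^*\delta_{1/2}\Phi=T_i-T_k$. The two expressions
(\ref{harrison}) for $\delta_{1/2}\Phi$ are
\begin{align*}
(T_1-T_3)-(T_2-T_3)+(T_2-T_1)&=0,\\
(T_1-T_3)-(T_1-T_2)+(T_3-T_2)&=0 .
\end{align*}

Let $\Phi\in\hC^2_1$. The first summands in (\ref{half-series}) add up to
$e^{\zeta L(-1)}$ applied to the value of $(1[2|3])^*\Phi$ at $z-\zeta$. By
(\ref{cochain}), this is its value at $z$. The second summands add up to
$[1|23]^*\Phi$. The same holds for $\Phi^{\rm op}$, so
\[
\delta_{1/2}\Phi=\big(1[2|3]+[1|23]-3[1|2]-[12|3]\big)^*\Phi=\delta\Phi .
\]
The last assertion now follows from Theorem \ref{main}.
\end{proof}

The cohomologies of \cite{H1} are thus well defined. They are
\[
H^n_m(V,W)=\frac{\ker(\delta|_{C^n_m})}{\delta C^{n-1}_{m+1}}
\quad(m\in\Z_+\cup\{\infty\}),\qquad
H^2_{1/2}(V,W)=\frac{\ker(\delta_{1/2}|_{C^2_{1/2}})}{\delta C^1_2},
\]
where $C^{-1}_m=0$. The inclusions $C^n_{m+1}\subset C^n_m$ commute with
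$\delta$, so $\{H^n_m(V,W)\}_{m\in\Z_+}$ is an inverse system.

\begin{prop}\label{stable}
For $n\in\N$ and $m\ge3$, we have $\hC^n_m=\hC^n_{m+1}$.
\end{prop}

\begin{proof}
Let $n\ge1$ and $\Phi\in\hC^n_m$. Enlarge its bound $N$ so that $N$ is symmetric
and $x^{N(u,u')}Y_V(u,x)u'\in V[[x]]$ for all $u,u'\in V$. Let
$h:K_+\to\{1,\dots,n\}_+$ have excess $m+1$. We write $\Phi_a$, $\Phi_{ad}$ for
the composites of $\Phi$ along the restrictions of $h$ obtained by deleting the
points indicated. Choose distinct $a,b\in K$ with $h(a)=h(b)$, put
$z_a=z_b+\tau$, and set
\[
S=\sum_k\Phi_a(v^{ab}_k)\tau^k\in R_{K\setminus\{a\}}((\tau)),\qquad
\Pi=\prod_{\{c,d\}\subset K}(z_c-z_d)^{N(v_c,v_d)} .
\]
If $\Pi S$ is a polynomial for every $v$, then Lemma \ref{key} shows that
$h^*\Phi$ exists and obeys the bound $N$. By (\ref{degree}), the terms of
$\Pi S$ have bounded total degree in $z$ and $\tau$. So it suffices to show that
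$\Pi S$ has no negative powers of $\tau$ and that its coefficients have no
poles. The choice of $N$ excludes negative powers of $\tau$, and also poles
along $z_c=z_d$ for $c,d\notin\{a,b\}$.

There remain the diagonals $z_b=z_c$. Fix $c\in K\setminus\{a,b\}$ and put
\[
Q=(z_a-z_c)^{N(v_a,v_c)}(z_b-z_c)^{N(v_b,v_c)} .
\]
The set $K_+\setminus\{a,b,c\}$ has $n+m-1>n+1$ elements. It therefore contains
distinct points $d\ne\infty$ and $e$ with $h(d)=h(e)$. Expand the coefficients
of $S$ in $z_d$ at $e$, and let $S_l$ be the series in $\tau$ formed by the
$l$-th Laurent coefficients. By Lemma \ref{key},
\[
S_l=\sum_k\Phi_{ad}\big((v^{ab}_k)^{de}_l\big)\tau^k
=\sum_k\Phi_{ad}\big((v^{de}_l)^{ab}_k\big)\tau^k .
\]
By the same lemma, this is the expansion of $\Phi_d(v^{de}_l)$ in $z_a$ at $b$.
The entries of $v^{de}_l$ at $a,b,c$ are still $v_a,v_b,v_c$. Hence
$Q\,\Phi_d(v^{de}_l)$ has no pole along $z_a=z_c$ or $z_b=z_c$, and so the
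coefficients of $QS_l$ are regular along $z_b=z_c$.

Finally, if all Laurent coefficients in $z_d$ of an element of
$R_{K\setminus\{a\}}$ are regular along $z_b=z_c$, then so is the element. One
sees this by clearing the denominators that involve $z_d$, which makes the
expansion finite. Thus the coefficients of $QS$, and hence those of $\Pi S$, are
regular along $z_b=z_c$.
\end{proof}

\begin{thm}\label{limit}
For $n\in\N$ and $m\ge3$, we have $H^n_m(V,W)=H^n_\infty(V,W)$. In particular,
$H^n_\infty(V,W)\simeq\varprojlim_mH^n_m(V,W)$.
\end{thm}

\begin{proof}
By Proposition \ref{stable}, $C^n_m=C^n_\infty$ and
$C^{n-1}_{m+1}=C^{n-1}_\infty$ for $m\ge3$. So from $m=3$ on, the maps of the
inverse system are the identity of $H^n_\infty(V,W)$.
\end{proof}

This completes the proof of (a), (b) and (c). We end with two complements that
were not used in it.

\begin{rema}
It is also stated in \cite{H1}, just before Proposition 4.4, that the maps of
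the inverse system are injective. This follows, together with
$H^n_2(V,W)=H^n_\infty(V,W)$, once we show that $\Phi\in\hC^n_2$ and
$\delta\Phi\in\hC^{n+1}_2$ imply $\Phi\in\hC^n_3$.

In the proof of Proposition \ref{stable}, the points $d,e$ are not needed when
$h(c)=h(b)$. Indeed, let $f$ be the restriction of $h$ that deletes $a$. By the
proof of Lemma \ref{key}, applying $\iota_f$ to the coefficients of $S$ gives
the expansion of $\Phi^h(v)$ in $s$. By Lemma \ref{ope}, $Q$ clears the poles of
each term of $\Phi^h(v)$ along $z_a=z_c$ and $z_b=z_c$. So $\iota_f$ takes each
coefficient of $QS$ to a series regular along $x_b=x_c$. Clearing its other
denominators shows that this coefficient is regular along $z_b=z_c$.

Now let $h$ have excess $3$. Its fibres with more than one point have sizes
$(4)$, $(2,2,2)$ or $(3,2)$. Take $a,b\neq\infty$ in a smallest such fibre. Then
$d,e$ exist whenever $h(c)\ne h(b)$, so $h^*\Phi$ exists and obeys the bound
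$N$. This choice is impossible only if the fibres in question are
$\{a,\infty\}$ and a three-point fibre over some $i\le n$. Call such a
surjection $h_i$; it is unique up to relabelling $K$.

For $1\le i\le n$, let $g_i$ be a word of length $n+1$ and excess $2$ whose
$i$-th letter has three elements. The only exceptional terms of $\partial g_i$
are the last, which is $h_i$, and for $i>1$ the first, which is $h_{i-1}$. By
hypothesis, $g_i^*(\delta\Phi)$ exists and obeys a bound as in Definition
\ref{composable}. By linearity, Proposition \ref{functor} and induction on $i$,
so does each $h_i^*\Phi$.
\end{rema}

\begin{expl}\label{counter}
Mixed composites cannot be omitted from Definition \ref{composable}. Let
$V=W=\C[u_{-1},u_{-2},\dots]\one$ be the Heisenberg vertex algebra, with
$[u_j,u_k]=j\delta_{j+k,0}$ and $u=u_{-1}\one$. Its quadratic part is isomorphic
to the space of symmetric polynomials in two variables $\xi,\eta$, with $L(-1)$
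acting as $\xi+\eta$. The vector $b_k=u_{-2k-1}u$ corresponds to a nonzero
multiple of $\xi^{2k}+\eta^{2k}$. So the $b_k$, $k\in\N$, form a basis of the
quadratic part over $\C[L(-1)]$.

Let $\phi:V\to V$ be the $\C[L(-1)]$-linear map that sends $b_k$ to $k!\,b_k$
and vanishes in all other polynomial degrees. Put
$\Phi(v;z)=e^{zL(-1)}\phi(v)$. The composites in Conditions 1 and 2 of
\cite[Definition 3.5]{H1} are
\[
\phi\big(E_V(v_1,\dots,v_{m+1};z)\one\big)\quad\text{and}\quad
E_V(v_1,\dots,v_m,\phi(v_{m+1});z)\one .
\]
So the cochain $\Phi$ satisfies both conditions for every $m$.

However, $(\delta\Phi)(u,u;z_1,z_2)=-\phi(E_V(u,u;z_1,z_2)\one)$. Let
$w'\in V_{(1)}^*$ be dual to $u$. If $\delta\Phi$ satisfied Condition 2 for
$m=1$, then
\[
\sum_q\big\langle w',Y_V(u,y)P_q(\delta\Phi)(u,u;z_1,z_2)\big\rangle
\]
would be the expansion at $y=\infty$ of a rational function with poles only on
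the diagonals. It would then converge for large $|y|$ at $(z_1,z_2)=(1,0)$. But
there the term with $q=2k+2$, $k\ge1$, equals $-k!\,(2k+1)\,y^{-2k-2}$. So the
series diverges for every $y$.
\end{expl}

\begin{thebibliography}{BDHK}

\bibitem[A]{A} J. Alm, The Grothendieck--Teichm\"uller Lie algebra and Brown's
dihedral moduli spaces, arXiv:1805.06684.

\bibitem[BDHK]{BDHK} B. Bakalov, A. De Sole, R. Heluani and V. G. Kac, An
operadic approach to vertex algebra and Poisson vertex algebra cohomology,
{\it Japan. J. Math.} {\bf 14} (2019), 249--342.

\bibitem[EM]{EM} S. Eilenberg and S. Mac Lane, On the groups $H(\Pi,n)$, I,
{\it Ann. of Math.} {\bf 58} (1953), 55--106.

\bibitem[FHL]{FHL} I. B. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, {\it Mem. Amer. Math. Soc.}
{\bf 104} (1993), no. 494.

\bibitem[Ha]{Ha} D. K. Harrison, Commutative algebras and cohomology,
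{\it Trans. Amer. Math. Soc.} {\bf 104} (1962), 191--204.

\bibitem[H1]{H1} Y.-Z. Huang, A cohomology theory of grading-restricted vertex
algebras, {\it Comm. Math. Phys.} {\bf 327} (2014), 279--307; arXiv:1006.2516.
Our references are to the arXiv version.

\bibitem[H2]{H2} Y.-Z. Huang, First and second cohomologies of
grading-restricted vertex algebras, {\it Comm. Math. Phys.} {\bf 327} (2014),
261--278; arXiv:1008.2351.

\bibitem[JQ]{JQ} P. Johnson and F. Qi, A cohomology theory of supercommutative
algebras and grading-restricted vertex superalgebras, {\it SIGMA} {\bf 22}
(2026), 103; arXiv:2510.17293.

\bibitem[KQ]{KQ} V. Kovalchuk and F. Qi, First-order deformations of freely
generated vertex algebras, arXiv:2408.16309.

\bibitem[Li]{Li} J. I. Liberati, Cohomology of vertex algebras,
arXiv:1603.07958.

\bibitem[Lo]{Lo} J.-L. Loday, Op\'erations sur l'homologie cyclique des
alg\`ebres commutatives, {\it Invent. Math.} {\bf 96} (1989), 205--230.

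\bibitem[Q1]{Q1} F. Qi, On the cohomology of meromorphic open-string vertex
algebras, {\it New York J. Math.} {\bf 25} (2019), 467--517; arXiv:1804.07424.

\bibitem[Q2]{Q2} F. Qi, On the extensions of the left modules for a meromorphic
open-string vertex algebra, I, arXiv:2207.03702.

\end{thebibliography}

\end{document}
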